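\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\bb{\beta}
\def\ka{\kappa}
\def\La{\Lambda}
\def\Ga{\Gamma}
\def\sg{\sigma}
\def\diag{{\rm diag}}
\def\sgn{{\rm sgn}}
\def\hb{\hfill\rule{0.14cm}{0.18cm}\medskip}

\title{The mass parameters in the reduction of elliptic Euler-Moulton solutions
of the $n$-body problem to $3$-body problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhou and Long showed that the linearized system at an elliptic Euler-Moulton solution of the planar $n$-body problem splits into a Kepler part and $n-2$ systems of $3$-body Euler type, with mass parameters $0\le\bb_1\le\dots\le\bb_{n-2}$. Three positive masses produce only the parameters in $(0,7)$. We sharpen this reduction by locating the parameters. For all masses, $0<\bb_1<\bb_2$, $\bb_k\le C^k\sqrt{\log n}$, and only $O(\log\log n)$ of the systems come from actual $3$-body problems. Both estimates are optimal up to the constants, and the supremum of $\bb_1$ is asymptotic to $\frac{\pi^2}{4}\sqrt{\log n}$. The upper bound proves a conjecture of Combot. Conversely, every finite strictly increasing sequence of positive numbers is the sequence of the first parameters for suitable masses, once $n$ is large. An example shows that for every $n\ge4$ there are masses for which none of the systems comes from three positive masses.
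\end{abstract}

\section{Introduction and main results}

Suppose that $n-2$ space stations are lined up between two celestial bodies and move homographically with them. For one station, the masses enter the linearized motion through a single number, which is less than $7$. For many stations they enter through $n-2$ numbers. This paper studies which numbers can occur, for arbitrary positive masses on a line. Two equal bodies with many stations between them turn out to be asymptotically extremal for the smallest of these numbers.

Collinear homographic motions were found by L. Euler \cite{Eul} in 1767 for three bodies, and by F. Moulton \cite{Mou} in 1910 for $n$ bodies. For $m=(m_1,\dots,m_n)\in(\R^+)^n$ with $n\ge3$, the equations of the planar problem are
\begin{equation}\label{newton}
m_i\ddot q_i=\frac{\partial U}{\partial q_i},\qquad U(q)=\sum_{i<j}\frac{m_im_j}{|q_i-q_j|}.
\end{equation}
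By Moulton's theorem there is exactly one $x=(x_1<\dots<x_n)$ with
\begin{equation}\label{cc}
\sum_{j\ne i}\frac{m_j(x_i-x_j)}{r_{ij}^3}=x_i\quad(1\le i\le n),\qquad r_{ij}=|x_i-x_j|.
\end{equation}
If $z(t)\in\R^2$ solves $\ddot z=-z/|z|^3$ with eccentricity $e\in[0,1)$, then $q_i=x_iz(t)$ solves (\ref{newton}). This is the {\it elliptic Euler-Moulton solution}, or {\it EEM}. Define the operator $L$ on $\R^n$ by
\begin{equation}\label{L}
(Lu)_i=\sum_{j\ne i}\frac{m_j(u_i-u_j)}{r_{ij}^3}.
\end{equation}
It is symmetric for $\langle u,v\rangle=\sum m_iu_iv_i$. Its eigenvalues are $\ka_0=0$, $\ka_1=1$ and $\ka_2\le\dots\le\ka_{n-1}$. The {\it mass parameters} are
\[ \bb_k=\ka_{k+1}-1,\qquad 1\le k\le n-2. \]
The matrix $D$ of \cite{ZL1} is $\mu(I-L)$, so these are the parameters defined there. Let $J$ be the rotation by $\pi/2$, and let $\theta$ be the true anomaly. By the {\it block} with parameter $\bb$ we mean the system
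\begin{equation}\label{block}
v''+2Jv'=\frac{\diag(2\bb+3,-\bb)}{1+e\cos\theta}\,v,\qquad v(\theta)\in\R^2.
\end{equation}
For $n=3$ this is the essential part of the linearization at an Euler solution. Q. Zhou and Y. Long proved the following reduction.

\begin{theorem}[\cite{ZL1}, Theorem 1.2]\label{TZL}
With the center of mass fixed, the linearized system at an EEM is the sum of the linearized Kepler system and the $n-2$ blocks with parameters $\bb_1,\dots,\bb_{n-2}\ge0$.
\end{theorem}

For three positive masses the range of $\bb_1$ is $(0,7)$; see Section 2.2 of \cite{Com}. We therefore call a block {\it genuine} if $0<\bb<7$. The other blocks belong to the $3$-body family only after its parameter is extended, as happens for the value $\bb_2\approx15.44$ in the example of \cite{ZL1}. Theorem \ref{TZL} gives no upper bound on the parameters and does not say how many blocks are genuine. Our main result is the following sharper form of it.

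\begin{theorem}\label{T1}
There are an absolute constant $C$ and, for each $R>0$, a constant $C_R$ with the following property. For all $n\ge3$, $m\in(\R^+)^n$ and $e\in[0,1)$, the linearized system at the EEM is the sum of the linearized Kepler system and $n-2$ blocks whose parameters satisfy:

(i) $\bb_1>0$, and $\bb_1<\bb_2$ if $n\ge4$;

(ii) $\bb_k\le C^k\sqrt{\log n}$ for $1\le k\le n-2$;

(iii) $\#\{k:\bb_k\le R\}\le C_R\log\log n$.

\noindent In particular, at most $C_7\log\log n$ of the blocks are genuine.
\end{theorem}

These estimates are optimal up to the constants. Put $B_k(n)=\sup\{\bb_k:m\in(\R^+)^n\}$.

\begin{theorem}\label{T2}
(i) There is an absolute $c>0$ such that $B_k(n)\ge c\,2^k\sqrt{\log n}$ for $1\le k\le n-2$. Moreover
\begin{equation}\label{sharp}
\lim_{n\to\infty}\frac{B_1(n)}{\sqrt{\log n}}=\frac{\pi^2}{4}.
\end{equation}

(ii) For each $R>0$ there is $c_R>0$ such that, for all large $n$, some $m\in(\R^+)^n$ has at least $c_R\log\log n$ parameters smaller than $R$.

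(iii) For each $n\ge4$ we have $B_1(n)>7$, and $\bb_1$ takes every value in $(0,B_1(n))$. Thus there are masses with no genuine block.
\end{theorem}

The reduction also has a converse.

\begin{theorem}\label{T3}
Let $0<b_1<\dots<b_k<R$. For every sufficiently large $n$ there is $m\in(\R^+)^n$ with
\[ \bb_1=b_1,\quad\dots,\quad\bb_k=b_k,\qquad\bb_{k+1}>R. \]
\end{theorem}

Hence, as $n$ and $m$ vary, the vectors $(\bb_1,\dots,\bb_k)$ are dense in the whole cone $0\le\bb_1\le\dots\le\bb_k$. Also, any finite set of distinct genuine blocks is exactly the set of genuine blocks of some EEM.

\begin{remark}\rm
(i) The coordinates behind (\ref{block}) are due to K. Meyer and D. Schmidt \cite{MS}. A single block was studied by R. Mart\'{\i}nez, A. Sam\`a and C. Sim\'o \cite{MSS1,MSS2}, by X. Hu and Y. Ou \cite{HO}, by Zhou and Long \cite{ZL2}, and recently by J. Wang and Q. Zhou \cite{WZ} and by X. Hu, L. Wu and A. Zhu \cite{HWZ}. These works treat $\bb$ as given. Fix $0<e<1$. By Theorem 1.5 of \cite{ZL2} and Theorem 1.1 of \cite{HWZ}, there are open intervals of arbitrarily large $\bb$ on which the block is elliptic-hyperbolic, and others on which it is hyperbolic. Theorem \ref{T3} shows that every finite sequence of these two types occurs as the types of the first blocks of an EEM.

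(ii) The inequality $\bb_1>0$ is due to C. Conley; see \cite{Pac} and the survey in \cite{AS}. The closest earlier work on upper bounds is by T. Combot \cite{Com}. For $n=4$ he gave a computer-assisted proof that the trace of $2L$ is less than $70$, and he conjectured that a bound independent of the masses holds for every $n$. Theorem \ref{T1} (ii) proves this. I know of no earlier proof for $n\ge5$.

(iii) Lemma \ref{perron} (a) is Conley's cone argument, and part (b) carries it from increasing to convex vectors. Continuous limits of collinear central configurations were studied by G. Buck \cite{Buc} and P. Lindstrom \cite{Lin}. The logarithmic stiffness of a long chain is familiar from the physics of trapped ions \cite{MF}. Prescribing finitely many eigenvalues through a finite model and a topological argument is an idea of Y. Colin de Verdi\`ere \cite{CdV}. Lemma \ref{add} (b) is a small-mass limit of the kind used by Z. Xia \cite{Xia} and in Section 3 of \cite{ZL1}.

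(iv) We do not determine the best constants $C$ and $C_R$, the exact set of parameter vectors for a fixed $n\ge4$, or which equalities $\bb_k=\bb_{k+1}$ with $k\ge2$ can occur.
\end{remark}

Section 2 recalls the reduction and proves Theorem \ref{T1} (i), together with some estimates on groups of consecutive bodies. Section 3 proves the rest of Theorem \ref{T1} and the upper bound in (\ref{sharp}). Section 4 treats many small masses between large ones and proves Theorem \ref{T3}, Theorem \ref{T2} (ii) and the lower bound in (\ref{sharp}). Section 5 gives a $4$-body example and completes the proof of Theorem \ref{T2}.

\section{The reduction and groups of consecutive bodies}

We write $\La=\log(2n+1)$, and we identify a function $f$ on $\R$ with the vector $(f(x_i))_i$. The quadratic form of $L$ is
\[ E(u)=\langle Lu,u\rangle=\sum_{i<j}\frac{m_im_j(u_i-u_j)^2}{r_{ij}^3}, \]
and $E(u,v)=\langle Lu,v\rangle$. The solution of (\ref{cc}) is the minimum point of the strictly convex function
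\begin{equation}\label{F}
F(x)=\frac12\sum_im_ix_i^2+\sum_{i<j}\frac{m_im_j}{x_j-x_i},\qquad x_1<\dots<x_n.
\end{equation}
The Hessian of $F$ is $\diag(m)(I+2L)>0$, so $x$ and the $\ka_i$ depend continuously on $m$. The scaling $(m,x)\mapsto(s^3m,sx)$ preserves (\ref{cc}) and $L$.

We first recall why Theorem \ref{TZL} holds. Let $\Pi(t)$ be the orthogonal projection of $\R^2$ onto the line through $z(t)$. The linearization of (\ref{newton}) at the EEM is $\ddot\xi=|z|^{-3}L\otimes(3\Pi-I)\xi$. In an orthonormal eigenbasis of $L$ it becomes the $n$ systems $\ddot w=\ka_i|z|^{-3}(3\Pi-I)w$. The value $\ka_0=0$ gives the center of mass, and $\ka_1=1$ gives the Kepler system. The substitution $w=zv$ (complex product), with $\theta$ as time, turns each remaining system into (\ref{block}) with $\bb=\ka_i-1$.

A {\it group} $G$ is a set of consecutive bodies. We write $[G]$ for its convex hull, $|G|$ for the length of $[G]$, and $m_G$ for its mass. Let $L_G$ and $E_G$ be defined like $L$ and $E$, using only the bodies of $G$. If $G$ has at least two bodies, $\lambda(G)$ is the smallest positive eigenvalue of $L_G$. On $[G]$ put
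\[ g_G(t)=t-\sum_{j\notin G}\frac{m_j(t-x_j)}{|t-x_j|^3},\qquad\mbox{so that}\qquad g_G'(t)=1+2\sum_{j\notin G}\frac{m_j}{|t-x_j|^3}\ge1. \]
Equation (\ref{cc}) says that $L_Gx=g_G$. Hence $\sum_{i\in G}m_ig_G(x_i)=0$, and $g_G$ has exactly one zero in $[G]$. At a point $t$ not occupied by a body, the {\it tension} of $G$ is
\begin{equation}\label{T}
T_G(t)=\sum_{i,j\in G,\ x_i<t<x_j}\frac{m_im_j}{r_{ij}^2}=\sum_{j\in G,\ x_j>t}m_jg_G(x_j).
\end{equation}
For Lipschitz $f$ and $i<j$ we have $(f(x_j)-f(x_i))^2\le r_{ij}\int_{x_i}^{x_j}f'^2$. Therefore
\begin{equation}\label{string}
E_G(f)\le\int T_Gf'^2\,dt.
\end{equation}

We use the Perron-Frobenius theorem in the following form. If the off-diagonal entries of a real matrix are non-positive, then its eigenvalue of least real part is real and has a non-negative eigenvector. If the matrix is also irreducible, this eigenvalue is simple and is the only one with a positive eigenvector.

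\begin{lemma}\label{perron}
(a) The eigenvalue $\lambda(G)$ is simple and has a strictly increasing eigenvector.

(b) On $\R^n/{\rm span}(1,x)$ use as coordinates the jumps of slope, at $x_2,\dots,x_{n-1}$, of the piecewise linear interpolant. Then all off-diagonal entries of $L$ are negative.
\end{lemma}

{\bf Proof.} (a) The steps $s_k=1_{\{i>k\}}$ form a basis modulo constants, and the coordinates of a vector are its increments. With sums over $G$,
\[ -(L_Gs_k)_i=\sum_{j>k}\frac{m_j}{(x_j-x_i)^3}\quad(i\le k),\qquad -(L_Gs_k)_i=-\sum_{j\le k}\frac{m_j}{(x_i-x_j)^3}\quad(i>k). \]
Both expressions increase strictly with $i$. So the off-diagonal entries of $L_G$ are negative, and the Perron-Frobenius theorem applies.

(b) The corresponding basis is $h_k=(x-x_k)_+$, $2\le k\le n-1$. Using $h_k=x-x_k+(x_k-x)_+$ and $Lx=x$ for the second formula, we get
\[ -(Lh_k)_i=\sum_{j>k}\frac{m_j(x_j-x_k)}{(x_j-x_i)^3}\quad(i\le k),\qquad -(Lh_k)_i=-x_i+\sum_{j<k}\frac{m_j(x_k-x_j)}{(x_i-x_j)^3}\quad(i\ge k). \]
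Both are strictly convex functions of $x_i$. So $-Lh_k$ has a positive jump of slope at every interior body other than $x_k$. \hb

{\bf Proof of Theorem \ref{T1} (i).} Apply (a) to the whole system. Since $x$ is an increasing eigenvector, $1$ is the smallest positive eigenvalue and is simple. By (b), the smallest eigenvalue $\ka_2$ on the quotient is simple too. \hb

The next lemma shows that a large tension needs mass. It holds for arbitrary positions, with $T_G$ defined by the first sum in (\ref{T}).

\begin{lemma}\label{mass}
(a) Every interval $I$ contains a point $t$ with $T_G(t)\le(\La m_G/|I|)^2$.

(b) Let $T$ be obtained from $T_G$ by multiplying the term of each pair $(i,j)$ by a weight $\chi_{ij}\in[0,1]$. Then $(\int T\,dt)^2\le\La m_G^2\sup T$.
\end{lemma}

{\bf Proof.} (a) Remove from $I$ the points within $|I|/(4n)$ of a body. The remaining set has measure at least $|I|/2$, and the integral of $|t-x_j|^{-1}$ over it is at most $2\La$. So it contains a point $t$ with $\phi:=\sum_{j\in G}m_j/|t-x_j|\le4\La m_G/|I|$. Since $r_{ij}^2\ge4(t-x_i)(x_j-t)$, we obtain $T_G(t)\le\phi^2/16$.

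(b) All sums are over $G$. Let $\zeta_i=\sum_{l<i}m_l+m_i/2$. By the convexity of $1/s$ and the concavity of the logarithm,
\[ \sum_{i<j}\frac{m_im_j}{\zeta_j-\zeta_i}\le\sum_im_i\int_{m_i/2}^{m_G}\frac{ds}{s}=\sum_im_i\log\frac{2m_G}{m_i}\le\La m_G. \]
Writing $\zeta_j-\zeta_i$ as a sum of increments gives $\sum_{i<j}\chi_{ij}m_im_j(\zeta_j-\zeta_i)/r_{ij}^2\le m_G\sup T$. Since $\int T=\sum_{i<j}\chi_{ij}m_im_j/r_{ij}$, the Cauchy-Schwarz inequality proves the claim. \hb

\begin{lemma}\label{size}
For a group with at least two bodies,
\[ \frac{m_G}{|G|^3}\le\lambda(G)\le\max_{[G]}g_G'\qquad\mbox{and}\qquad|G|^3\le C\La^2m_G, \]
where $C$ is absolute.
\end{lemma}

{\bf Proof.} The first inequality follows from $r_{ij}\le|G|$. The second follows by testing with $x$, since
\[ E_G(x)=m_G^{-1}\sum_{i<j}m_im_j(x_j-x_i)(g_G(x_j)-g_G(x_i)). \]

For the last one we use an iteration of De Giorgi type. Scale so that $m_G=1$, and measure positions from the zero of $g_G$. Let $X^3=64\La^2$, $s_0=X$ and $s_{k+1}=s_k+2^{-k}X$. Let $G_k$ consist of the bodies of $G$ in $[s_k,\infty)$. We prove by induction that $m_{G_k}\le8^{-k}$; the case $k=0$ is clear.

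Assume the claim up to $k$. By Lemma \ref{mass} (a), there is $t$ in the right half of $[s_k,s_{k+1}]$ with $T_{G_k}(t)\le4\La^2X^{-2}16^{-k}$. The bodies to the left of $s_0$ are at distance at least $X/2$ from $t$. For $l<k$, those in $[s_l,s_{l+1})$ are at distance at least $2^{-l-2}X$. So the attraction of $G\setminus G_k$ on a unit mass to the right of $t$ is at most
\[ 4X^{-2}+\sum_{l\ge0}8^{-l}4^{l+2}X^{-2}=36X^{-2}\le X/2. \]
Let $m_+$ be the mass of $G$ to the right of $t$. By (\ref{T}),
\[ Xm_+\le T_G(t)\le Xm_+/2+4\La^2X^{-2}16^{-k}. \]
Thus $m_{G_{k+1}}\le m_+\le8^{-k-1}$, which completes the induction. Since $s_k<3X$, no body of $G$ lies beyond $3X$. By symmetry $|G|\le6X$. \hb

\section{Estimates on the mass parameters for arbitrary masses}

{\bf Proof of Theorem \ref{T1} (iii).} Let $K=1+R$. In this proof the constants depend only on $K$. Call a group $H$ {\it soft} if it has at least two bodies and $\lambda(H)\le K$.

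Remove the shortest soft initial group from the configuration, and repeat on what is left as long as possible. This gives a family $\mathcal F$ of disjoint soft groups. Splitting off the last body of each, we partition all bodies into at most $2\#\mathcal F+1$ groups that are not soft. If $u\ne0$ has mean zero on each of them, then $E(u)>K\|u\|^2$. So $L$ has at most $2\#\mathcal F+1$ eigenvalues in $[0,K]$. It remains to show that $\#\mathcal F\le C\log\La$.

\medskip
{\bf Step 1.} {\it The field at a soft group.}

Let $H$ be soft, with length $w$ and midpoint $a$. We claim that
\begin{equation}\label{soft}
m_H\le Kw^3,\qquad g_H'(t)\le C,\qquad|g_H(t)|\le Cw\qquad\mbox{for }|t-a|\le w/4.
\end{equation}
The first bound is Lemma \ref{size}. Write $g=g_H$. Let $t_0$ be its zero, let $\bar x$ be the center of mass of $H$, and put
\[ K'=\min\{g(x_j)/(x_j-t_0):j\in H,\ x_j\ne t_0\}. \]
Cut $H$ at a gap, and let $H_+$ be the right part and $T=\sum_{H_+}m_jg(x_j)$. We show that
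\begin{equation}\label{cut}
\sum_{H_+}m_j(x_j-\bar x)\le2T/K'.
\end{equation}
By symmetry we may assume that $x_j\ge t_0$ on $H_+$. Then $\sum_{H_+}m_j(x_j-t_0)\le T/K'$. Since $g$ has mean zero and its positive part is non-decreasing,
\[ t_0-\bar x\le\frac{\sum_Hm_jg(x_j)_-}{K'm_H}=\frac{\sum_Hm_jg(x_j)_+}{K'm_H}\le\frac{T}{K'm_{H_+}}. \]
This proves (\ref{cut}).

Up to a constant, the increasing eigenvector $u$ of Lemma \ref{perron} (a) is a positive combination of the indicators of the sets $H_+$. Hence, with products taken over $H$,
\[ \lambda(H)\langle u,x-\bar x\rangle=\langle u,g\rangle\ge\tfrac12K'\langle u,x-\bar x\rangle>0, \]
and so $K'\le2K$. By the mean value theorem there is $y\in[H]$ with $g'(y)\le2K$ and $|g(y)|\le2Kw$. For $s$ between $y$ and $t$, and $j\notin H$, we have $|s-x_j|\ge|y-x_j|/4$. Thus $g'(s)\le128K$, and (\ref{soft}) follows.

We draw two consequences. Let $m(r)$ be the total mass within distance $r$ of $a$. Summing over the powers of two with $r\ge w$, we get from (\ref{soft})
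\begin{equation}\label{heavy}
\sum_rm(r)/r^3\le C.
\end{equation}
Call such an $r$ {\it $\eta$-heavy} if $m(r)\ge\eta r^3$. Then there are at most $C/\eta$ radii that are $\eta$-heavy. Next, for any group $G\supset H$ and $|t-a|\le w/4$, H\"older's inequality and (\ref{soft}) give
\begin{equation}\label{holder}
\sum_{j\in G\setminus H}\frac{m_j}{(t-x_j)^2}\le Cm_G^{1/3},\qquad|g_G(t)|\le C(w+m_G^{1/3}).
\end{equation}

\medskip
{\bf Step 2.} {\it The distances $d\ge w$ from $a$ to the bodies meet at most $C\log\La$ dyadic intervals $[2^s,2^{s+1})$.}

It suffices to consider $d\ge\La^2w$. Let $G$ consist of the bodies within distance $d$ of $a$, and let $\ell=m_G^{1/3}$. Since $|G|\ge d$, Lemma \ref{size} and (\ref{heavy}) give
\[ d/(C\La^{2/3})\le\ell\le Cd. \]
In particular $w\le C\ell\La^{-4/3}$. By Lemma \ref{mass} (a), choose $t$ with $|t-a|\le w/4$ and $T_H(t)\le C\La^2w^4\le C\ell^4$. By (\ref{holder}), $T_G(t)\le T_H(t)+Cm_G^{4/3}\le C\ell^4$. On the other hand, (\ref{T}) and $g_G'\ge1$ give
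\[ 2T_G(t)=\sum_Gm_j\,\sgn(x_j-t)\,g_G(x_j)\ge\sum_Gm_j|x_j-t|-m_G|g_G(t)|. \]
Hence $\sum_Gm_j|x_j-a|\le C\ell^4$, so half of the mass of $G$ lies within $C\ell$ of $a$. Therefore there is an $\eta$-heavy radius $r$ comparable to $\ell$, with $\eta$ depending only on $K$. Then $d\in[r/C,C\La r]$. There are at most $C$ such radii $r$, which proves the claim.

\medskip
{\bf Step 3.} {\it Counting the soft groups.}

Let $H,H'\in\mathcal F$ be distinct, with lengths $w,w'$ and midpoints $a,a'$. Let $G$ be the smallest group containing both. By (\ref{holder}) and $g_G'\ge1$,
\[ |a-a'|\le C_1(w+w'+m_G^{1/3}). \]
Call $H$ and $H'$ {\it near} if $|a-a'|\le2C_1(w+w')$. If they are not near, then $m_G\ge(|a-a'|/2C_1)^3$, and $G$ lies within $2|a-a'|$ of $a$. So the power of two in $[2|a-a'|,4|a-a'|)$ is $\eta$-heavy for $H$, with $\eta$ depending only on $K$.

Go through $\mathcal F$ in order of increasing length, and keep a group if it is near none of those kept before. From each kept midpoint, the distances to the other kept midpoints meet at most $s$ dyadic intervals, where $s\le C$. A finite subset of $\R$ with this property has at most $5^s$ points. Indeed, let $d_0$ be its diameter. Some interval of length $d_0/5$ contains a fifth of the points. These points have the same property with $s-1$, since each point of the original set has a point at distance at least $d_0/2$. Induction on $s$ gives the bound. So at most $C$ groups are kept.

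Every other $H'\in\mathcal F$ is near a kept $H$ with $w\le w'$. The body of $H'$ farthest from $a$ is then at a distance $d$ with $w'\le d\le Cw'$. By disjointness, at most $C$ groups $H'$ have $d$ in a given dyadic interval. Step 2 now gives $\#\mathcal F\le C\log\La$. \hb

{\bf Proof of Theorem \ref{T1} (ii).} Here the constants are absolute. For vectors $f_s$ with disjoint supports we have $E(\sum f_s)\le2\sum E(f_s)$. So it suffices to find $k+2$ nonzero vectors with disjoint supports and $E(f)\le C^k\sqrt\La\,\|f\|^2$.

\medskip
{\bf Step 1.} {\it Choice of a scale.}

For $h\in\Z$, cut the configuration at all gaps longer than $2^{-h}$. This gives $N_h$ groups, which we call clusters. Put
\[ w_h=2^h\sum_G|G|,\qquad\Theta_h=\max_G\max_{[G]}g_G', \]
where $G$ runs over the clusters. For very negative $h$ we have $N_h=\Theta_h=1$, and for large $h$ we have $N_h=n$. By Lemma \ref{size}, a cluster with at least two bodies has mass at most $\Theta_h2^{-3h}w_h^3$. Its subclusters at level $h+1$ are more than $2^{-h-1}$ apart. Hence
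\[ \Theta_{h+1}\le\Theta_h(1+16w_h^3)\le\Theta_h\exp(9w_h). \]
Counting gaps gives $w_{h+1}\le2w_h\le w_{h+1}+2(N_{h+1}-N_h)$.

Let $h$ be the first level with $N_h\ge k+2$ or $w_h\ge50(k+2)$. Summing the last inequality over the levels up to $h-2$ gives $\sum_{l<h}w_l\le2w_{h-1}+2N_{h-1}\le Ck$. Thus $\Theta_h\le C^k$ and $w_h\le Ck$. Scale so that $h=0$.

If $f$ is supported in a cluster $G$, then $E(f)\le E_G(f)+\Theta_0\|f\|^2$. So if $N_0\ge k+2$, the indicators of the clusters are the required vectors. Otherwise $w_0\ge50(k+2)$, and the hulls of the clusters contain $k+2$ disjoint closed intervals of length $24$. We construct one vector in each of them.

\medskip
{\bf Step 2.} {\it A test function in an interval $I_0\subset[G]$ of length $24$.}

By Step 1 and Lemma \ref{size}, there is $P$ with $1\le P\le C^k$ that bounds both $m_G$ and $\max_{[G]}|g_G|$. For $j\le4$ let $I_j$ be concentric with $I_0$ and of length $24-4j$. All gaps of $G$ are at most $1$, so by Lemma \ref{size} the mass in $I_4$ is at least $1/(C\La^2)$. Hence for some $j\le3$ the groups $H$ and $H'$ of bodies in $I_j$ and $I_{j+1}$ satisfy
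\[ m_H\le(CP\La^2)^{1/4}m_{H'}\le CP\sqrt\La\,m_{H'}. \]
Let $S$ be the $1$-neighborhood of $I_{j+1}$. Let $f$ be $1$ on $I_{j+1}$, $0$ outside $S$, and linear in between. Put $\sg=\sup_ST_H$, so that $\sg\le\sup T_G\le P^2$. The bodies of $G\setminus H$ are at distance at least $1$ from $S$. By (\ref{string}),
\[ E_G(f)\le2\sg+Pm_H,\qquad\|f\|^2\ge m_{H'}. \]
If $\sg\le6Pm_H$, this gives $E_G(f)\le CP^2\sqrt\La\,\|f\|^2$.

Suppose that $\sg>6Pm_H$. We have $|g_H|\le2P$ at the bodies in $S$, so $T_H\ge\sg-2Pm_H$ on $S$ by (\ref{T}). At points of $I_{j+1}$ at distance at least $1$ from its ends, $T_H-T_{H'}\le m_H^2\le Pm_H$. So $T_{H'}\ge\sg/2$ on an interval of length $6$, while $T_{H'}\le\sg$ everywhere. Lemma \ref{mass} (b) gives $m_{H'}\ge3\sqrt{\sg/\La}$. Therefore
\[ E_G(f)\le3\sg\le\sqrt{\sg\La}\,m_{H'}\le P\sqrt\La\,\|f\|^2. \]
In both cases $f$ has the required bound. \hb

For $k=1$ we can find the best asymptotic constant.

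\begin{proposition}\label{upper}
Along any sequence of mass vectors with $\bb_1\to\infty$, we have $\limsup\bb_1/\sqrt\La\le\pi^2/4$.
\end{proposition}

{\bf Proof.} We change the normalization. Let $\nu=\sum m_i\delta_{x_i}$ have total mass $1$. The monic quadratic polynomial that is orthogonal in $L^2(\nu)$ to the affine functions has two distinct real zeros. Choose the coordinate on the line so that this polynomial is $t(t-1)$. Let $\bar x$ be the center of mass. Now $Lx=\mu(x-\bar x)$ for some $\mu>0$, and the eigenvalues of $L$ are $\mu\ka_i$.

The measure $\nu_0=(1-\bar x)\delta_0+\bar x\delta_1$ has the same moments as $\nu$ up to order $3$. Put
\[ V=\bar x(1-\bar x)\in(0,\tfrac14],\qquad\Delta=\int t^2(t-1)^2d\nu>0,\qquad\sg=(\mu-1)V. \]
Thus $V$ is the variance of $\nu$. Hermite interpolation at $0$ and $1$ gives the error bound of Gauss quadrature,
\begin{equation}\label{gauss}
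\Big|\int g\,d(\nu-\nu_0)\Big|\le\Delta\sup|g^{(4)}|/24.
\end{equation}

\medskip
{\bf Step 1.} {\it The measure $\nu$ is close to $\nu_0$.}

Let $X=x-\bar x$. The identity $(X_i+X_j)^2=\frac43(X_i^2+X_iX_j+X_j^2)-\frac13r_{ij}^2$ gives
\[ E(X^2)=\tfrac43E(X,X^3)-\tfrac13\sum_{i<j}m_im_jr_{ij},\qquad E(X,X^3)=\mu\int X^4d\nu. \]
The form $E(u)-\mu\,{\rm Var}_\nu(u)$ does not change when an affine function is added to $u$. At $u=x(x-1)$ it is at least $\mu\bb_1\Delta$. We also have
\[ \sum_{i<j}m_im_jr_{ij}^2=V,\qquad\sum_{i<j}m_im_jr_{ij}^4=\int X^4d\nu+3V^2=V+\Delta. \]
Evaluate the form at $X^2$, and use $s\ge\frac32s^2-\frac12s^4$ with $s=\mu^{1/3}r_{ij}$. We obtain
\[ \mu\bb_1\Delta\le\frac13\sum_{i<j}m_im_j(\mu r_{ij}^4-r_{ij})\le\frac12\big(\mu(V+\Delta)-\mu^{1/3}V\big). \]
So for $\bb_1>1/2$ we have $\mu>1$ and $(2\bb_1-1)\mu\Delta\le\sg$. Along the sequence,
\begin{equation}\label{small}
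\mu\Delta=o(\sg),\qquad\Delta=o(V).
\end{equation}

\medskip
{\bf Step 2.} {\it The short-range tension is asymptotic to $\sg$.}

Fix $\eta\in(0,1/4)$ and a smooth even function $\chi:\R\to[0,1]$ that equals $1$ near $0$ and is supported in $[-\eta,\eta]$. The constants below may depend on these choices. Let
\[ \tau(t)=\sum_{x_i<t<x_j}m_im_j\frac{\chi(r_{ij})}{r_{ij}^2},\qquad k(s)=\sgn(s)\frac{1-\chi(s)}{s^2}, \]
\[ A_\nu(g)=\mu\int(s-\bar x)g(s)\,d\nu(s)-\frac12\iint(g(s)-g(s'))\,k(s-s')\,d\nu(s)\,d\nu(s'). \]
The equation $Lx=\mu(x-\bar x)$ gives $\tau(t)=A_\nu(1_{(t,\infty)})$. Fix a smooth $g_0$ that is $0$ to the left of $\eta$ and $1$ to the right of $1-\eta$. The interval $[\eta,1-\eta]$ has mass $O(\Delta)$. So for $t$ in this interval, $\tau(t)=A_\nu(g_0)+O(\mu\Delta)$. Applying (\ref{gauss}) in each variable gives $A_\nu(g_0)=A_{\nu_0}(g_0)+O(\mu\Delta)$. Finally $A_{\nu_0}(g_0)=\mu V-V=\sg$. By (\ref{small}),
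\begin{equation}\label{tau}
\tau=(1+o(1))\sg\quad\mbox{uniformly on }[\eta,1-\eta].
\end{equation}

\medskip
{\bf Step 3.} {\it The Rayleigh quotient.}

Let $I\subset[\eta,1-\eta]$ be an interval of length greater than $2\eta$. Apply Lemma \ref{mass} (b) to the bodies in $I$, with weights $\chi(r_{ij})$. Their weighted tension is at most $\tau$, and equals $\tau$ at the points of $I$ farther than $\eta$ from its ends. Hence
\[ \nu(I)\ge(1-o(1))(|I|-2\eta)\sqrt{\sg/\La}. \]
Fix a nonzero $f\in C_c^\infty(0,1)$. Since $\eta$ is arbitrary, lower Riemann sums give
\[ \|f\|^2\ge(1-o(1))\sqrt{\sg/\La}\int_0^1f^2dt. \]
Now take $\eta$ so that $f$ is supported in $[\eta,1-\eta]$, and split $r^{-3}=\chi r^{-3}+(1-\chi)r^{-3}$. The argument for (\ref{string}), together with (\ref{small}) and (\ref{tau}), gives
\[ E(f)\le\int\tau f'^2dt+O(\Delta)=(1+o(1))\,\sg\int_0^1f'^2dt. \]
The support of $f$ has mass $O(\Delta)$. So the projection of $f$ onto the affine functions has squared norm $O(\Delta/V)\|f\|^2=o(\|f\|^2)$. Removing this projection does not increase $E$. Therefore
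\[ \ka_2\le(1+o(1))\sqrt\La\;\frac{\sqrt{(\mu-1)V}}{\mu}\;\frac{\int f'^2}{\int f^2}. \]
The middle factor is at most $\frac12\cdot\frac12$, and the infimum of the last factor over $f$ is $\pi^2$. \hb

\section{Collinear $n$-body problems with many small masses between large ones}

We return to the normalization (\ref{cc}). Let $p\ge1$, $M=(M_0,\dots,M_p)\in(\R^+)^{p+1}$ and $y_0<\dots<y_p$. Put $\ell_j=y_j-y_{j-1}$. We call $(M,y)$ {\it admissible} if $\sum M_jy_j=0$ and there are $c_1,\dots,c_p>0$ with
\begin{equation}\label{adm}
\frac{c_j^2}{\ell_j^2}=\sum_{l\ge j}M_ly_l-\sum_{i<j\le l}\frac{M_iM_l}{(y_l-y_i)^2}.
\end{equation}
For $i<j$ let $W_{ij}=M_iM_j$ if $i<j-1$, and let $W_{j-1,j}=M_{j-1}M_j+c_j^2$. Then $y$ is the minimum point of
\[ F_*(\xi)=\frac12\sum_jM_j\xi_j^2+\sum_{i<j}\frac{W_{ij}}{\xi_j-\xi_i}. \]
Let $\ka_0^*\le\dots\le\ka_p^*$ be the eigenvalues of the form $E_*$ with respect to $\|\cdot\|_*^2$, where
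\[ E_*(v)=\sum_{i<j}\frac{W_{ij}(v_i-v_j)^2}{(y_j-y_i)^3},\qquad\|v\|_*^2=\sum_jM_jv_j^2. \]

For large $n$, put $N=\lfloor(n-p-1)/p\rfloor$ and $\Ga=\log N$. Fix $N_j\in\{N,N+1\}$ with $\sum_{j=1}^pN_j=n-p-1$. Between the {\it large} masses $M_{j-1}$ and $M_j$, insert a {\it string} of $N_j$ equal {\it small} masses $\delta_j=c_j/(N_j\sqrt\Ga)$. This defines $m\in(\R^+)^n$.

In the central configuration of $m$, let $\xi_j$ be the position of $M_j$. Let $S_j$ be the part of $U$ coming from pairs within the $j$-th string. Let $Z$ be the part coming from pairs that are neither within one string nor both large. Put $R_j=S_j-(1-2/\Ga)c_j^2/(\xi_j-\xi_{j-1})$.

\begin{lemma}\label{energy}
Suppose that $\Ga\ge256$, and that $A\ge2$ bounds $p$ and all of $M_j$, $c_j$, $|y_j|$ and $1/\ell_j$. Then $R_j\ge0$, and for an absolute constant $C$,
\[ \sum_jM_j(\xi_j-y_j)^2+Z+\sum_jR_j\le A^C\Ga^{-1/4}. \]
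\end{lemma}

{\bf Proof.} The $N_j-q$ distances $x_{i+q}-x_i$ in the $j$-th string have sum at most $q(\xi_j-\xi_{j-1})$. By the Cauchy-Schwarz inequality,
\[ S_j\ge\frac{c_j^2}{\Ga(\xi_j-\xi_{j-1})}\sum_{q<N_j}\frac{(1-q/N_j)^2}{q}\ge\frac{(\Ga-2)c_j^2}{\Ga(\xi_j-\xi_{j-1})}. \]
So $R_j\ge0$, and the function (\ref{F}) satisfies $F(x)\ge(1-2/\Ga)F_*(\xi)+Z+\sum R_j$.

For a competitor, put the large masses at $y$. Let $\rho=\Ga^{-1/4}$, and center the $j$-th string in its gap with spacing $(1-2\rho)\ell_j/N_j$. Its internal potential is at most
\[ \frac{c_j^2\log N_j}{\Ga(1-2\rho)\ell_j}\le(1+C\rho)\frac{c_j^2}{\ell_j}. \]
The total small mass is at most $A^2\Ga^{-1/2}$, and the pairs counted in $Z$ are at distance at least $\rho/A$. Hence $F(x)\le F_*(y)+A^C\Ga^{-1/4}$.

By convexity, $F_*(\xi)\ge F_*(y)+\frac12\sum M_j(\xi_j-y_j)^2$. Since $F_*(y)\le A^C$, the two bounds on $F(x)$ prove the lemma. \hb

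\begin{proposition}\label{limit}
Fix $p$ and let $n\to\infty$. Uniformly on compact sets of admissible pairs, $\ka_i\to\ka_i^*$ for $0\le i\le p$, and
\[ \ka_{p+1}\ge\Big(\frac{\pi^2}{(y_p-y_0)^2}\min_j\frac{c_j}{\ell_j}-o(1)\Big)\sqrt{\log n}. \]
\end{proposition}

{\bf Proof.} It suffices to treat a sequence of pairs converging to an admissible pair $(M,y)$. By Lemma \ref{energy}, we have $\xi\to y$, $Z\to0$ and $S_j\to c_j^2/\ell_j$. Put $\phi_i=\sum_{l\ne i}m_l/r_{il}$.

\medskip
{\bf Step 1.} {\it Uniformly on the $j$-th string, $\phi_i=(2c_j/\ell_j+o(1))\sqrt\Ga$.}

The mean of $\phi_i$ over the string is $(2S_j+O(Z))\sqrt\Ga/c_j$, which has the stated size. Let $\Phi$ be the maximum of $\phi_i$ over the string, and write $\delta=\delta_j$.

Move a body at which $\Phi$ is attained to any free point $t\in(\xi_{j-1},\xi_j)$. The masses of the string are equal, so after renumbering we have a competitor for $F$. Hence $\sum_lm_l/|t-x_l|\ge\Phi-O(1)$. Now take any body $i$ of the string, let $d_i$ be the distance to its nearest neighbor, and put $t=x_i+\rho d_i$ with $0<\rho<1$. This gives
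\begin{equation}\label{equal}
\Phi-O(1)\le\frac{\delta}{\rho d_i}+\frac{\phi_i}{1-\rho}.
\end{equation}
Since $\delta/d_i\le\phi_i$, the choice $\rho=1/2$ gives $\Phi\le4\phi_i+O(1)$. Averaging yields $\Phi=O(\sqrt\Ga)$. In particular,
\begin{equation}\label{away}
\mbox{every small body is at distance at least $c\,\Ga^{-1/2}$ from every large body.}
\end{equation}

Let $d=x_{s+1}-x_s=O(1/N)$ be the smallest gap within the string. Let $\rho_l$ be the distance from $x_l$ to $[x_s,x_{s+1}]$, and put $h(t)=t^{-2}-(t+1)^{-2}$. Subtract the equations (\ref{cc}) for $s$ and $s+1$, and multiply by $d^2/\delta$. We get
\[ 2=\frac{d^3}{\delta}+\sum_{l\ne s,s+1}\frac{m_l}{\delta}\,h(\rho_l/d). \]
By (\ref{away}), the first term and the bodies outside the string contribute $O(d^3\Ga^{3/2}/\delta)=o(1)$. The $q$-th body of the string on either side of the gap has $\rho_l/d\ge q$. The function $h$ is positive and strictly decreasing, and $\sum_{q\ge1}h(q)=1$. So for each fixed $q$ these two bodies eventually exist and satisfy $\rho_l/d\to q$.

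The harmonic series diverges, so $\phi_sd/\delta\to\infty$. By (\ref{away}), $d_i\ge d$ for all bodies of the string, and thus $\delta/d_i=o(\Phi)$ uniformly. Using (\ref{equal}) with $\rho$ arbitrarily small gives $\min\phi_i\ge(1-o(1))\Phi$. This proves the claim.

\medskip
{\bf Step 2.} {\it Vectors that vanish at the large bodies.}

Fix $0<\omega<\pi/(y_p-y_0)$, and let $f(t)=\cos\omega(t-\frac12(y_0+y_p))$. For large $n$, $f$ is bounded below by a positive constant at all bodies. The total mass is bounded, so Taylor's formula and (\ref{cc}) give
\[ (Lf)_i=x_if'(x_i)-\tfrac12\phi_if''(x_i)+O(1)=(\tfrac12\omega^2\phi_i+O(1))f_i. \]
We have $(w_i-w_l)^2\ge(f_i-f_l)(w_i^2/f_i-w_l^2/f_l)$. Summing over pairs gives Barta's inequality $E(w)\ge\sum m_iw_i^2(Lf)_i/f_i$. So if $w$ vanishes at the large bodies, Step 1 yields
\begin{equation}\label{dir}
E(w)\ge\Big(\omega^2\min_j\frac{c_j}{\ell_j}-o(1)\Big)\sqrt\Ga\,\|w\|^2.
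\end{equation}
These vectors form a subspace of codimension $p+1$, and $\Ga\sim\log n$. This proves the bound on $\ka_{p+1}$.

\medskip
{\bf Step 3.} {\it The first $p+1$ eigenvalues.}

For $v\in\R^{p+1}$, let $\hat v$ be the piecewise linear function with $\hat v(\xi_j)=v_j$. The pairs within the $j$-th string contribute $S_j$ times the squared slope to $E(\hat v)$. The pairs counted in $Z$ contribute $O(Z|v|^2)$. Thus
\[ E(\hat v)=E_*(v)+o(|v|^2),\qquad\|\hat v\|^2=\|v\|_*^2+o(|v|^2). \]
Let $i$ belong to the $j$-th string. Subtracting from $\hat v$ the affine function that agrees with it on $[\xi_{j-1},\xi_j]$, we get
\[ |(L\hat v)_i|\le C|v|\Big(1+\sum_{x_l\notin[\xi_{j-1},\xi_j]}\frac{m_l}{r_{il}^2}\Big)\le C|v|(1+Z\sqrt\Ga)=o(\sqrt\Ga)|v|. \]
For the second inequality, note that a small body $l$ in this sum is separated from $i$ by a large body at some $\xi_s$. So $r_{il}^2\ge c\,\Ga^{-1/2}|x_l-\xi_s|$ by (\ref{away}).

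Every vector can be written as $u=\hat v+w$, with $w$ as in Step 2. The total small mass is $O(\Ga^{-1/2})$, so (\ref{dir}) gives
\[ |E(\hat v,w)|\le o(\Ga^{1/4})|v|\,\|w\|=o(1)|v|\,E(w)^{1/2}. \]
Using (\ref{dir}) again, for each fixed $\ka$ we obtain
\[ E(u)-\ka\|u\|^2=E_*(v)-\ka\|v\|_*^2+E(w)+o(|v|^2+E(w)). \]
Suppose that $\ka$ is not one of the $\ka_i^*$. Then for large $n$ the forms $E-\ka\|\cdot\|^2$ and $E_*-\ka\|\cdot\|_*^2$ have the same negative index. Hence $\ka_i\to\ka_i^*$ for $i\le p$. \hb

{\bf Proof of (\ref{sharp}).} Take $p=1$, $M_0=M_1=1/2$ and $y_1=-y_0=2^{-2/3}$. Then $\ell_1^3=2$, and (\ref{adm}) gives $c_1=1/2$. Proposition \ref{limit} yields $\bb_1\ge(\pi^2/4-o(1))\sqrt{\log n}$. Proposition \ref{upper} gives the opposite inequality for $B_1(n)$. \hb

{\bf Proof of Theorem \ref{T3}.} Let $p=k+1$. Let $\mathcal B$ be a closed ball of radius $\rho$ around $b=(b_1,\dots,b_k)$, contained in $\{0<b_1'<\dots<b_k'\}$. For $b'\in\mathcal B$ put
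\[ D=\diag(0,1,1+b_1',\dots,1+b_k'). \]
We use the classical solution of the inverse problem for Jacobi matrices. Apply the Gram-Schmidt process to the vectors $(-D)^j(1,\dots,1)^T$, $0\le j\le p$. In the resulting basis $D$ is a symmetric tridiagonal matrix $(D_{ij})$ with $D_{j-1,j}<0$. Its kernel is spanned by a positive unit vector $\psi$.

Put $M_j=\psi_j^2$ and $a_j=-D_{j-1,j}\psi_{j-1}\psi_j>0$. The value of the quadratic form of this matrix at $(\psi_jv_j)_j$ is $\sum a_j(v_j-v_{j-1})^2$. So the latter form has the same eigenvalues as $D$, with respect to $\|v\|_*^2$. On the increments $v_j-v_{j-1}$, its operator is again tridiagonal with negative entries next to the diagonal. Hence the eigenvalue $1$ has a strictly increasing eigenvector $y$, which we normalize by $\|y\|_*=1$. It satisfies
\[ \sum_lM_ly_l=0,\qquad\sum_{l\ge j}M_ly_l=a_j(y_j-y_{j-1}). \]
All these objects depend continuously on $b'$.

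For large $s$ the pair $(M,sy)$ is admissible, because (\ref{adm}) gives $c_j^2/(sy_j-sy_{j-1})^3=a_j+O(s^{-3})$. For this pair $E_*(v)=\sum a_j(v_j-v_{j-1})^2+O(s^{-3})|v|^2$, uniformly on $\mathcal B$. Fix $s$ so that $(\ka_2^*-1,\dots,\ka_p^*-1)$ is within $\rho/2$ of $b'$.

By Proposition \ref{limit}, for all large $n$ the continuous map $\Psi(b')=(\bb_1,\dots,\bb_k)$ satisfies $|\Psi(b')-b'|\le\rho$ on $\mathcal B$, and $\bb_{k+1}>R$ there. By Brouwer's theorem, the map $b'\mapsto b+b'-\Psi(b')$ has a fixed point in $\mathcal B$. At this point $\Psi(b')=b$. \hb

{\bf Proof of Theorem \ref{T2} (ii).} Fix $Q\ge4$ with $(Q+1)^2/(Q-1)^2<1+R$. Let $p=\lfloor\gamma\log\log n\rfloor$, where $\gamma>0$ is small, and put
\[ M_j=Q^{-2j}\quad(0\le j\le p),\qquad y_j=Q^j\quad(1\le j\le p),\qquad y_0=-\sum_{j=1}^pQ^{-j}. \]
This pair is admissible, since $y_l\ge4$ for $l\ge1$, $\sum M_i\le2$, and all $\ell_j\ge1$. Lemma \ref{energy} applies with $A=Q^{p+1}\le Q(\log n)^{\gamma\log Q}$. If $\gamma$ is small enough in terms of $Q$, it gives $\max_j|\xi_j-y_j|\to0$.

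Let $T$ be the tension of the whole system. The small masses contribute at most $2A^3\Ga^{-1/2}=o(Q^{-p})$ to the last sum in (\ref{T}). So, uniformly in $j$,
\[ T\le(1+o(1))\frac{Q^{-j}}{1-1/Q}\quad\mbox{on }(\xi_{j-1},\xi_j),\qquad\xi_j-\xi_{j-1}\ge(1-o(1))Q^j(1-1/Q). \]
For the piecewise linear functions $\hat v$, inequality (\ref{string}) and $M_j=Q^{-2}M_{j-1}$ now give
\[ E(\hat v)\le\frac{1+o(1)}{(1-1/Q)^2}\sum_{j=1}^pM_j(v_j-v_{j-1})^2\le(1+o(1))\Big(\frac{Q+1}{Q-1}\Big)^2\|v\|_*^2. \]
Since $\|v\|_*\le\|\hat v\|$, we get $\ka_p<1+R$ for large $n$. That is, $\bb_{p-1}<R$. \hb

\section{Adding one body, and a $4$-body problem with no genuine block}

\begin{lemma}\label{add}
Let $m\in(\R^+)^n$ with $n\ge3$, and let $\epsilon\to0^+$.

(a) The first parameter of $(m_1,\epsilon,m_2,\dots,m_n)$ tends to $\bb_1(m)$.

(b) The $(k+1)$-th parameter of $(1,3\epsilon^3m_1,\dots,3\epsilon^3m_n)$ tends to $3(\bb_k(m)+1)$.
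\end{lemma}

{\bf Proof.} (a) Let $t$ be the zero of $t-\sum m_j(t-x_j)/|t-x_j|^3$ in $(x_1,x_2)$. At $\epsilon=0$, the old positions together with $t$ solve (\ref{cc}). The corresponding operator $L_0$ is block triangular. Its eigenvalues are the $\ka_i(m)$ and $\ka=\sum m_j/|t-x_j|^3$, and the indicator $u$ of the new body is an eigenvector for $\ka$. The Jacobian $I+2L_0$ of (\ref{cc}) is invertible. By the implicit function theorem, the configuration converges to this one and the operator converges to $L_0$.

By Lemma \ref{perron} (b), $L_0$ has non-positive off-diagonal entries on the quotient by the affine functions. Suppose that $\ka<\ka_2(m)$. Then $\ka$ is the smallest eigenvalue on the quotient and is simple, so all jumps of slope of $u$ have the same sign. But the jump is negative at $t$ and positive at $x_2$. Hence $\ka\ge\ka_2(m)$, which proves (a).

(b) Put the small bodies at $1+\epsilon\xi_i$ and the unit mass at $x_0=-3\epsilon^3\sum m_j(1+\epsilon\xi_j)$. The center of mass is then $0$, so the equation for the unit mass follows from the others. These read
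\[ \sum_{j\ne i}\frac{m_j(\xi_i-\xi_j)}{|\xi_i-\xi_j|^3}=\frac{1+\epsilon\xi_i-(1+\epsilon\xi_i-x_0)^{-2}}{3\epsilon}=\xi_i+O(\epsilon). \]
The right side is smooth at $\epsilon=0$, so the implicit function theorem gives $\xi\to x$. The new operator converges to the map with components $0$ and $u_i-u_0+3(Lu)_i$, $1\le i\le n$. Its eigenvalues are $0$ and $1+3\ka_i(m)$, $0\le i\le n-1$. This proves (b). \hb

{\bf Proof of Theorem \ref{T2} (i).} We have already proved (\ref{sharp}). Since $B_1(n)>0$, it implies that $B_1(n)\ge c\sqrt{\log n}$ for all $n\ge3$. Lemma \ref{add} (b) gives
\[ B_k(n)\ge3^{k-1}B_1(n-k+1)\ge c\,3^{k-1}\sqrt{\log(n-k+1)}. \]
The claim follows from $(n-k+1)^k\ge n$ and $3^k/\sqrt k\ge2^k$. \hb

\begin{example}\label{four}
Two equal bodies with two equal stations between them.
\end{example}

Put the masses $(1,\epsilon,\epsilon,1)$ at $(-1,-a,a,1)$. This is a central configuration with $Lx=\mu x$ if and only if
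\[ \mu=\frac14+\frac{\epsilon}{(1-a)^2}+\frac{\epsilon}{(1+a)^2},\qquad\mu a=\frac{\epsilon}{4a^2}-\frac1{(1-a)^2}+\frac1{(1+a)^2}. \]
For small $a>0$ these linear equations give $\epsilon=17a^3+O(a^5)>0$ and $\mu=\frac14+O(a^3)$. The vector $(\epsilon,-1,-1,\epsilon)$ is an eigenvector of $L$, with eigenvalue $(1+\epsilon)((1-a)^{-3}+(1+a)^{-3})$. Both of its jumps of slope are positive, so by Lemma \ref{perron} (b) this eigenvalue is $\mu\ka_2$. Hence
\[ \bb_1=\frac{1+\epsilon}{\mu}\Big(\frac1{(1-a)^3}+\frac1{(1+a)^3}\Big)-1=7+48a^2+O(a^3). \]
For small $a$, neither of the two blocks is genuine.

\medskip
{\bf Proof of Theorem \ref{T2} (iii).} For each $n$ the range of $\bb_1$ is an interval, by continuity. By Lemma \ref{add} (a), its closure can only grow with $n$. This closure contains $0$ for $n=3$, and it contains a number greater than $7$ for $n=4$ by Example \ref{four}. The assertion follows. \hb

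\end{document}
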